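\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\polylog}{\operatorname{polylog}}

\begin{document}

\title{Submatrix Maximum Queries in Monge Matrices\\ with Optimal Construction Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the tradeoff between construction time and query time for submatrix maximum queries in $n\times n$ Monge matrices. For every $t\ge\log\log n$ we give a deterministic data structure of size $O(n)$ with query time $O(t)$ and construction time $O(n+n\log n/t)$. We also prove a matching lower bound on the construction time, which holds even for randomized structures and amortized query time. In particular, the optimal $O(\log\log n)$ query time costs $\Theta(n\log n/\log\log n)$ preprocessing, and linear preprocessing allows query time $\Theta(\log n)$. For both query times the best previous construction, by Gawrychowski, Mozes and Weimann, takes $O(n\log n)$ time.

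The same bounds hold for partial Monge matrices.
\end{abstract}

\section{Introduction}

A \emph{submatrix maximum query} specifies an interval of rows and an interval of columns of a matrix $M$, and asks for the largest entry in their intersection. The matrix is \emph{Monge} if $M[i,j]+M[i',j']\ge M[i,j']+M[i',j]$ whenever $i<i'$ and $j<j'$. Monge matrices are usually given implicitly, by a procedure that evaluates an entry, and a data structure can be built after looking at very few of the entries. In this paper we determine how much preprocessing is necessary and sufficient for a given query time.

\paragraph{\bf Range maximum queries in Monge matrices.}
An arbitrary $n\times n$ matrix can be preprocessed in $O(n^2)$ time for constant-time queries~\cite{YA}. For Monge matrices, Kaplan, Mozes, Nussbaum and Sharir~\cite{KMNS} obtained $O(\log^2 n)$ query time with $O(n\log n)$ space and construction time. They applied their structure to largest empty rectangles and to distances in planar graphs. Gawrychowski, Mozes and Weimann reduced the space to $O(n)$, and the query time first to $O(\log n)$~\cite{GMW14} and then to $O(\log\log n)$~\cite{GMW}. They also showed, by a reduction from predecessor search, that with $O(n\polylog n)$ words of $\Theta(\log n)$ bits the query time must be $\Omega(\log\log n)$~\cite{GMW}.

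All of these structures take $O(n\log n)$ time to build. The only faster construction we know of takes $O(n\log n/\log\log n)$ time, and it raises the query time to $O(\log^{1+\varepsilon}n)$~\cite[Corollary 1]{GMW14}. In contrast, the SMAWK algorithm~\cite{SMAWK} finds all column maxima in $O(n)$ time. It is therefore natural to ask whether linear construction time can be combined with $O(\log\log n)$ query time.

\paragraph{\bf Partial Monge matrices.}
In a \emph{partial} matrix some entries are blank, and the remaining ones form an interval in every row and in every column. The Monge inequality is then required only of four defined entries. The bounds of~\cite{GMW} extend to such matrices. Their column maxima can be found in $O(n\alpha(n))$ time by the algorithm of Klawe and Kleitman~\cite{KK}, where $\alpha$ is the inverse Ackermann function, and in $O(n)$ expected time by the algorithm of Chan~\cite{Chan}.

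\paragraph{\bf Our results.}
We show that for $\log\log n\le t\le n/6$ the optimal construction time for query time $t$ is, up to constant factors in both quantities,
\[
n+\frac{n\log n}{t}.
\]
The upper bound (Theorem~\ref{thm:main}) is deterministic and worst-case. It uses $O(n)$ space and only compares entries. The lower bound (Theorem~\ref{thm:lower}) counts only the entries that are read. It allows arithmetic, randomization with bounded error, unlimited space and amortization. Since query time $o(\log\log n)$ is impossible in near-linear space, this is the entire tradeoff for structures of that size.

At one end, we improve the construction time of~\cite{GMW} to $O(n\log n/\log\log n)$ with the same space and query time. No further improvement is possible, so the answer to the question above is negative. At the other end, we obtain linear construction time with $O(\log n)$ query time. Between them lies the best choice for a given number of queries. For example, answering $n$ online queries takes $\Theta(n\sqrt{\log n})$ time in total, preprocessing included (Corollary~\ref{cor:online}). We also give the tight bound for rectangular matrices (Corollary~\ref{cor:rect}).

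Finally, we achieve the same deterministic bounds for partial Monge matrices (Theorem~\ref{thm:partial}). No factor of $\alpha(n)$ appears, even when the construction time is linear.

\paragraph{\bf Techniques.}
The structure of~\cite{GMW} stores \emph{breakpoints}, which are columns where one row overtakes another. Locating a breakpoint takes a binary search, and we can afford only one binary search for every $t$ rows. So we store less precise information. For a group of rows divided into $\sqrt t$ parts, we cut the columns into intervals. Each interval gets a single list of $t$ rows, which contains the column maxima of \emph{all} the parts. To make a cut we need an approximate median of $\Theta(t)$ breakpoints, none of which has been located. We find it in $O(t+\log n)$ time. These lists let us answer any query inside a $t^3\times t^3$ cell in $O(t)$ time. Contracting the cells then shrinks the matrix by much more than it slows down access to an entry, and the rest can be left to the method of~\cite{GMW}.

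For the lower bound, we hide one column in each block of $b+1$ rows, and reverse the order of the rows at that column. The queries approach the hidden column, and each one reveals about $b$ more bits of its index. Every query forces $\Omega(b)$ probes near its own column, and so few probes are unlikely to be near enough to the next query to be reused.

For partial matrices, the main ingredient is a deterministic linear-time algorithm for the largest entry of a triangular matrix. It uses the fact that this entry is both a row maximum and a column maximum.

\paragraph{\bf Computational model.}
Our algorithms work in the model of~\cite{GMW}: a word RAM with words of $\Omega(\log n)$ bits, in which two entries of $M$ can be compared in constant time. Space is measured in words, and entries are represented by their positions. Minimum queries and the opposite Monge inequality are handled by negating the matrix or reversing its columns. Logarithms are binary. The parameter $t$ is a positive integer, and we freely change it by constant factors in the upper bounds.

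\paragraph{\bf Roadmap.}
Section~\ref{sec:cells} deals with queries inside a cell, and Section~\ref{sec:full} with arbitrary queries. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:partial} treats partial matrices.

\section{Data structure for small submatrices}
\label{sec:cells}

In this section we show how to answer, in $O(t)$ time, a query that lies inside one cell of a grid of $t^3\times t^3$ cells.

We order entries lexicographically by value, row and column, so that no two are equal. Row $i$ \emph{beats} row $i'$ in column $j$ if $M[i,j]>M[i',j]$. For all $i<i'$ and $j<j'$, a Monge matrix satisfies
\begin{align}
M[i,j]<M[i',j]&\implies M[i,j']<M[i',j'],\label{eq:rows}\\
M[i,j]<M[i,j']&\implies M[i',j]<M[i',j'].\label{eq:cols}
\end{align}
That is, both $M$ and its transpose are totally monotone. We call such a matrix \emph{doubly monotone}. Our upper bounds use no other property.

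For a set $R$ of rows, let $r_R(j)$ be the row of $R$ with the largest entry in column $j$. By~\eqref{eq:rows}, $r_R$ is non-decreasing. SMAWK~\cite{SMAWK} finds all column maxima and all row maxima of an $a\times b$ doubly monotone matrix in $O(a+b)$ time. To \emph{contract} an interval of rows means to replace it with the single row of its column maxima, and similarly for columns.

\begin{proposition}\label{prop:closure}
Double monotonicity is preserved by deleting, duplicating or contracting rows or columns, by transposition, and by rotation through $180^\circ$.
\end{proposition}
\begin{proof}
Deletion and transposition are immediate, and rotation turns each condition into its contrapositive. Ties between duplicates are broken by position, so the later of two copies always wins and both conditions persist. For contraction, let $R$ and $R'$ be intervals of rows with $R$ above $R'$, and let $j<j'$. A row of $R'$ that beats all of $R$ in column $j$ also does so in column $j'$, which gives~\eqref{eq:rows}. If the maximum of $R$ is larger in column $j'$ than in column $j$, then $M[i,j]<M[i,j']$ for some $i\in R$. Hence $M[i',j]<M[i',j']$ for all $i'\in R'$, which gives~\eqref{eq:cols}.
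\qed\end{proof}

We need two tools. The first computes the maxima of many submatrices at once.

\begin{lemma}\label{lem:grid}
Let the rows of an $a\times b$ doubly monotone matrix be partitioned into $p$ intervals, and its columns into $q$ intervals. The maxima of all $pq$ resulting submatrices can be found in $O(a+b+pq)$ time.
\end{lemma}
\begin{proof}
For each row interval $R$, run SMAWK on $R$ and the at most $2q$ columns that begin or end a column interval. This takes $O(|R|+q)$ time. The maximum of $R\times[j,j']$ lies in one of the rows $r_R(j),\dots,r_R(j')$, which we call its candidate rows. Since $r_R$ is monotone, the $q$ submatrices in $R$ have at most $|R|+q$ candidate rows in total, counted with multiplicity. So all $pq$ submatrices have at most $a+pq$. In the same way we find candidate columns, at most $b+pq$ in total. Finally, for each submatrix we run SMAWK on its candidate rows and columns.
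\qed\end{proof}

The second tool concerns unknown integers that can be accessed only by \emph{threshold tests} ``is $x_a\le y$?'', for a number $y$ of our choice. Gao, Guibas, Kirkpatrick, Laaser and Saxe~\cite{Gao} showed that the extremes of $k$ numbers from a universe of size $U$ can be found with $O(k+\log U)$ unary tests. We need an approximate median within the same bound. We obtain it by a cancellation argument in the style of the Boyer--Moore majority algorithm~\cite{BM}.

\begin{lemma}\label{lem:median}
Let $x_1,\dots,x_k$ lie in a known interval $J_0$ of $U$ integers. Using $O(k+\log U)$ time and threshold tests, we can find $z\in J_0$ such that $x_a\le z$ for at least $k/8$ indices $a$, and $x_a\ge z$ for at least $k/8$ indices $a$.
\end{lemma}
\begin{proof}
Let $h=\lceil k/4\rceil$ and $\beta=\lceil(\log U)/h\rceil$. We keep a stack of indices, each stored with an interval that contains its number. For $a=1,\dots,k$, let $J$ be the interval on top of the stack, or $J_0$ if the stack is empty, and test whether $x_a\in J$.
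\begin{enumerate}
\item If $x_a\in J$, perform $\beta$ steps of binary search for $x_a$ in $J$, and push $a$ with the resulting interval.
\item Otherwise, pop the top index $a'$. Since $x_{a'}\in J$, the endpoint $y$ of $J$ on the side of $x_a$ satisfies $\min(x_a,x_{a'})\le y\le\max(x_a,x_{a'})$. Set the pair $\{a,a'\}$ aside and record $y$.
\end{enumerate}
This takes $O(k(1+\beta))=O(k+\log U)$ time. Let $s$ be the final height of the stack.

The intervals on the stack are nested, and the one at height $p$ has at most $\lceil U/2^{p\beta}\rceil$ elements. If $s\ge k/2$, then the intervals at heights $h,\dots,s$ are all the same singleton $\{z\}$, so at least $s-h+1\ge k/4$ numbers are equal to $z$.

If $s<k/2$, more than $k/4$ disjoint pairs were set aside. Let $z$ be the median of their recorded values, found in $O(k)$ time. At least $k/8$ pairs have $y\le z$ and so contain a number that is at most $z$. Likewise, at least $k/8$ pairs contain a number that is at least $z$.
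\qed\end{proof}

For the rest of this section, $M$ is an $n\times n$ doubly monotone matrix, $t=d^2$ for an integer $d\ge64$, and $t^3=d^6$ divides $n$. For $h=0,\dots,6$, partition the rows into intervals of length $d^h$, called the \emph{row nodes} of height $h$. A node of height $h\ge1$ consists of $d$ \emph{children} of height $h-1$. Column nodes are defined in the same way. A \emph{cell} is the product of a row node and a column node of height $6$.

A \emph{slab partition} for a row node $v$ of positive height is a partition of all $n$ columns into intervals, called \emph{slabs}. Each slab has a sorted list of at most $t$ rows of $v$. The list must contain $r_u(j)$ for every child $u$ of $v$ and every column $j$ of the slab.

\begin{lemma}\label{lem:slabs}
Slab partitions for all row nodes of positive height can be built in $O(n+n\log n/t)$ time, so that a node $v$ has one slab if its height is at most $2$, and $O(|v|/t)$ slabs otherwise.
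\end{lemma}
\begin{proof}
A node of height at most $2$ has at most $t$ rows, and we list all of them in a single slab. We handle the four remaining heights in increasing order. Consider a node $v$, and let $S=O(|v|/t)$ be the total number of slabs of its children. We start from the common refinement of their partitions, with all lists empty. It has at most $S$ slabs and is computed in $O(dS)$ time. We then insert the children one at a time, from top to bottom. After each insertion the lists will have length at most $t$ and will contain the required rows of all children inserted so far.

\smallskip\noindent\emph{Inserting a child $u$.}
Consider a slab $\sigma$ of $u$. It is a union of some number $e$ of current slabs. Its list contains $r_u(j)$ for every $j\in\sigma$, because the best row of $u$ is the best row of one of the children of $u$. Run SMAWK on this list and the first and last columns of the $e$ current slabs. To each such slab $[j,j']$, append the part of the list from $r_u(j)$ to $r_u(j')$. This takes $O(t+e)$ time. It appends at most $t+e$ rows in total, and at most $t$ to any one slab. After doing so for every $\sigma$, we split slabs as long as some list is longer than $t$.

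\smallskip\noindent\emph{Splitting a slab.}
Let the slab be $[j,j']$ and let its list have length $W$, so $t<W\le2t$. As in Megiddo's prune-and-search method~\cite{Megiddo}, we pair up the listed rows. We only pair rows of the same child, which gives $k\ge(W-d)/2\ge t/4$ disjoint pairs. For a pair $i<i'$, let $x$ be the first column of the slab in which $i'$ beats $i$, or $j'+1$ if there is none. By~\eqref{eq:rows}, a threshold test on $x$ takes at most one comparison. Apply Lemma~\ref{lem:median} to these $k$ numbers to obtain $z$. Replace the slab with $[j,z-1]$ and $[z,j']$, omitting an empty part, and give each part a copy of the list. Then prune the copies:
\begin{itemize}
\item On the left, delete $i'$ from every pair with $x\ge z$. For every inserted child $u$, also delete the rows of $u$ that come after $r_u(z-1)$.
\item On the right, delete $i$ from every pair with $x\le z$. For every inserted child $u$, also delete the rows of $u$ that come before $r_u(z)$.
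\end{itemize}
A deleted row is beaten by a row of the same child throughout its part, so the lists remain valid. The rows $r_u(z-1)$ and $r_u(z)$ are found by scanning the old list, and the split takes $O(t+\log n)$ time. By the choice of $z$, each new list has length at most $W-t/32$. The two lists share at most one row of each child, so their total length is at most $W+d$.

\smallskip\noindent\emph{The number of splits.}
Give a list of length $W$ the potential $\max(0,W-t/2)$. A split lowers the total potential by at least $t/2-d$ if both new lists have positive potential, by at least $t/32$ if one does, and by at least $t/2$ if neither does. In every case the drop is at least $t/32$. Appending a row raises the potential by at most one. At any moment, if $X$ splits have been made, there are at most $S+X$ slabs, and at most $tS+d(S+X)$ rows have been appended. Hence
\[
Xt/32\le tS+d(S+X).
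\]
Since $d\le t/64$, we get $X\le65S$. So $v$ ends up with $O(|v|/t)$ slabs, and the time spent on it is $O(S(t+\log n))=O(|v|+|v|\log n/t)$. Summing over the nodes proves the lemma.
\qed\end{proof}

We also apply Lemma~\ref{lem:slabs} to the transpose. The slabs of a column node are thus intervals of rows, and their lists consist of columns. For a row node $v$ and a column node $w$, of any positive heights, let $T_{v,w}$ be the $d\times d$ table that holds the maximum of $v'\times w'$ for every child $v'$ of $v$ and every child $w'$ of $w$.

\begin{lemma}\label{lem:tables}
With $O(n)$ additional preprocessing time and space, any table $T_{v,w}$ can be produced in $O(t)$ time.
\end{lemma}
\begin{proof}
Suppose that $a$ slabs of $v$ intersect $w$, and $b$ slabs of $w$ intersect $v$. A node has $O(t^2)$ slabs, so binary search locates these two ranges of slabs in $O(\log t)$ time. If $M[i,j]$ is the maximum of $v'\times w'$, then $i=r_{v'}(j)$, so $i$ is on the list of one of the $a$ slabs. Symmetrically, $j$ is on the list of one of the $b$ slabs. We may therefore restrict $v\times w$ to at most $at$ rows and $bt$ columns. Their offsets within $v$ and $w$ have six digits in base $d$, so we can radix sort them and remove repetitions. Lemma~\ref{lem:grid} then yields $T_{v,w}$. The total time is $O((a+b)t+d^2)=O((a+b)t)$.

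If $a=b=1$, we do this at query time. Otherwise we call the pair $(v,w)$ \emph{special} and compute its table in advance. The number $a+b-2$ counts the slab boundaries of $v$ strictly inside $w$ together with the slab boundaries of $w$ strictly inside $v$. For a special pair, $a+b\le3(a+b-2)$. All nodes together have $O(n/t)$ boundaries between consecutive slabs, and each boundary is strictly inside at most six nodes. So the sum of $a+b$ over the special pairs is $O(n/t)$, and their tables take $O(n)$ time and space. We enumerate the special pairs by scanning the boundaries. Each boundary stores pointers to its at most six tables, so the binary search above also finds the table of a special pair.
\qed\end{proof}

An interval inside a node of height $6$ is a union of at most twelve runs of consecutive siblings. A query inside a cell is therefore a union of $O(1)$ products of two such runs. The maximum of each product is found by scanning one table, which has $t$ entries. We have proved the following.

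\begin{theorem}\label{thm:cells}
Let $M$ be an $n\times n$ doubly monotone matrix, let $t=d^2$ for an integer $d\ge64$, and let $t^3$ divide $n$. After $O(n+n\log n/t)$ preprocessing time, a structure of size $O(n)$ answers any submatrix maximum query inside a cell in $O(t)$ time.
\end{theorem}

\section{Data structure for Monge matrices}
\label{sec:full}

We now reduce an arbitrary query to $O(1)$ queries inside cells. The reduction is that of Gawrychowski, Mozes and Weimann~\cite[Sections 2 and 3]{GMW}. We go through it because we apply it to matrices whose entries are expensive to access.

We use the following known facts. Consider a rooted tree with $k=O(n)$ nodes. Every node has a value, and an integer weight in $[0,n]$ that exceeds the weight of its parent. In $O(k\log n)$ deterministic time and $O(k)$ space, the tree can be preprocessed for level ancestor queries~\cite{BF} and for the largest value on a path~\cite{DLW}, both in $O(1)$ time. Within the same bounds it supports \emph{weighted ancestor} queries in $O(\log\log n)$ time. Such a query asks for the deepest ancestor of a node with weight at most $j$. To answer it, binary search among the $O(\log n)$ heavy paths above the node, using level ancestors in the tree of heavy paths. Then perform a predecessor search on one path, using a $y$-fast trie~\cite{Willard} built on the deterministic dictionary of~\cite{HMP}.

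A \emph{subcolumn} query is a submatrix query with a single column, and a \emph{subrow} query is one with a single row.

\begin{lemma}\label{lem:lift}
Let $A$ be a matrix with $m$ rows, obtained by contractions from an $n\times n$ doubly monotone matrix, and let $t\ge\log\log n$.
\begin{enumerate}
\item[(a)] If an entry of $A$ can be found in $O(t)$ time, then subcolumn queries on $A$ can be answered in $O(t)$ time.
\item[(b)] If subrow queries on $A$ can be answered in $O(t)$ time, then so can submatrix queries.
\end{enumerate}
Each part needs $O(m\log\log n)$ additional space and $O(tm\log n\log\log n)$ construction time.
\end{lemma}
\begin{proof}
First consider queries whose rows form a prefix $[1,i]$. Describe the step function $r_{[1,i]}$ by a stack of \emph{pieces} $(c,\rho)$, where $\rho$ is a row and $c$ is the first column in which the function equals $\rho$. Row $i+1$ beats all earlier rows on a suffix of the columns. To add it, pop the top piece $(c,\rho)$ as long as $i+1$ beats $\rho$ in column $c$. If the stack is now empty, push $(1,i+1)$. Otherwise, binary search for the first column $c$ in which $i+1$ beats the row of the top piece, and push $(c,i+1)$ if there is such a column. All rows together take $O(m\log n)$ accesses to $A$.

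The history of the stack is a tree with an artificial root, in which the parent of a piece is the piece on which it was pushed. The stack for $[1,i]$ is the path from the root to some node $s(i)$. Give the piece $(c,\rho)$ weight $c$. Then $r_{[1,i]}(j)$ is found by a weighted ancestor query from $s(i)$, which suffices for (a).

For (b), if the parent of $(c,\rho)$ is a piece $(c',\rho')$, let the value of $(c,\rho)$ be the maximum of row $\rho'$ in columns $[c',c)$. This takes one subrow query per piece. Given a query $[1,i]\times[j,j']$, find the pieces $x$ and $y$ that contain $j$ and $j'$. The answer lies in the row of $x$, in the row of $y$, or in a piece strictly between them. The first two cases are subrow queries. In the third case, the answer is the largest value on the path from $y$ up to the grandchild of $x$.

Prefix queries thus take $O(m)$ space and $O(tm\log n)$ construction time. By rotation, so do suffix queries. Build both structures for every node of a balanced binary tree over the rows. An interval of two or more rows splits, at the lowest common ancestor of its ends, into a suffix of one node and a prefix of another. This proves the lemma with $\log 2m$ in place of $\log\log n$.

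Finally, apply this weaker result to each group of $\lceil\log n\rceil$ consecutive rows. The matrix obtained by contracting the groups then satisfies the hypothesis of (a) or (b), respectively. Apply the weaker result to it as well, in $O(m)$ space and $O(tm\log n)$ time. Any query consists of at most two queries inside groups and one query on the contracted matrix.
\qed\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be an $n\times n$ Monge matrix, or any doubly monotone matrix, and let $t\ge\log\log n$. In $O(n+n\log n/t)$ deterministic time we can build a structure of size $O(n)$ that answers submatrix maximum queries on $M$ in $O(t)$ time.
\end{theorem}
\begin{proof}
We may assume $t\le\lceil\log n\rceil$. Round $t$ up to $d^2$ with $d\ge64$, and duplicate the last row and column until $t^3$ divides $n$. Both $t$ and $n$ change by at most a constant factor. Build the structure of Theorem~\ref{thm:cells}.

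Let $M'$ be obtained from $M$ by contracting the row nodes of height $6$. Let $C$ be obtained from $M'$ by contracting the column nodes of height $6$. An entry of $C$ is the maximum of a cell, so it can be found in $O(t)$ time. Lemma~\ref{lem:lift}(a), applied to the transpose of $C$, gives subrow queries on $C$. A subrow query on $M'$ consists of a subrow query on $C$ and at most two queries inside cells. Hence Lemma~\ref{lem:lift}(b) gives submatrix queries on $M'$ in $O(t)$ time. Both applications have $m=n/t^3$. They use $O(n)$ space, and their construction time is
\[
O\Bigl(t\cdot\frac{n}{t^3}\log n\log\log n\Bigr)=O\Bigl(\frac{n\log n}{t}\Bigr).
\]

We can now answer any query whose rows are a union of nodes of height $6$. By the same construction on the transpose, we can answer any query whose columns are such a union. An arbitrary query is covered by one query of each of these two kinds and at most four corners, each inside a cell.
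\qed\end{proof}

\begin{corollary}\label{cor:rect}
For an $m\times n$ or $n\times m$ Monge matrix with $2\le m\le n$, and for $t\ge\log\log m$, query time $O(t)$ can be achieved with $O(n)$ space and $O(n+n\log m/t)$ construction time.
\end{corollary}
\begin{proof}
By transposing and duplicating columns, assume that there are $m$ rows and that $m$ divides $n$. Cut the matrix into $n/m$ squares and apply Theorem~\ref{thm:main} to each. Contract every square to a single column using SMAWK. The result has $n$ entries, so it can be preprocessed in $O(n)$ time for constant-time queries~\cite{YA}. A query consists of one query on this matrix and at most two queries inside squares.
\qed\end{proof}

\section{Lower bound}
\label{sec:lower}

We now show that these construction times are optimal. In this section the entries are integers of $O(\log n)$ bits, and a \emph{probe} reads one entry. An algorithm receives queries one at a time and must answer each before it sees the next. It may probe at any moment and remember everything, and all other computation is free. We call a randomized algorithm \emph{correct} if, for every Monge matrix and every sequence of queries, each answer is right with probability at least $2/3$. The answer may be either the value or the position of the maximum.

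We use the standard sensitivity argument in the following form. Suppose that a query has different answers on two matrices. Run a correct algorithm on both, with the same queries and the same random bits. With probability at least $1/3$ both answers are right, and then the two runs must have diverged. So, with probability at least $1/3$, the run on the first matrix probes an entry where the matrices differ before it answers that query.

\begin{lemma}\label{lem:lower}
Let $m\le n$, let $b$ be an integer with $1\le b\le\log m-4$, and let
\[
Q=\Bigl\lfloor\frac{n}{b+1}\Bigr\rfloor\cdot\Bigl\lfloor\frac{\log m}{b+4}\Bigr\rfloor\ge\frac{n\log m}{40b^2}.
\]
There is a distribution on $n\times m$ Monge matrices together with sequences of $Q$ subcolumn queries such that, for every $q\le Q$, a correct algorithm makes at least $qb/4$ probes in expectation before it gives its $q$-th answer.
\end{lemma}
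\begin{proof}
Let $D=2^{b+4}$, $L=\lfloor\log m/(b+4)\rfloor$ and $\Lambda=b+2$. Recall that a matrix is Monge as soon as the Monge inequality holds for adjacent rows and adjacent columns.

\smallskip\noindent\emph{One block.}
Let $X_0=[1,D^L]$. For $k=0,\dots,L-1$, cut $X_k$ into $D$ equal intervals and let $X_{k+1}$ be a uniformly random one of them. Thus $X_L$ is a single column. Define
\[
f(j)=\begin{cases}
-\Lambda^{L-k}&\text{if $j\in X_k$ lies to the left of $X_{k+1}$},\\
-1&\text{if $j\in X_L$},\\
\Lambda^{L-k}&\text{if $j\in X_k$ lies to the right of $X_{k+1}$},\\
\Lambda^{L+1}&\text{if $j>D^L$}.
\end{cases}
\]
The block has rows $0,\dots,b$ and entries $i\cdot f(j)$. It is Monge because $f$ is non-decreasing. For $k=0,\dots,L-1$, \emph{query $k$} asks for the maximum of the block in the first column of $X_k$. There $f$ is negative, so the unique maximum is the $0$ in row $0$.

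For $1\le y\le b$, the \emph{$(k,y)$-perturbation} adds $\delta=(b+1)\Lambda^{L-k}$ to the entries of row $y$ in the columns of $X_k$. Since $|f|\le\Lambda^{L-k}$ on $X_k$, the answer to query $k$ becomes a positive entry in row $y$. The perturbed block is still Monge. Indeed, the inequality for adjacent columns $j,j+1$ is affected only if exactly one of them is in $X_k$, and then by at most $\delta$. Its slack in that case is $f(j+1)-f(j)\ge\Lambda^{L-k+1}-\Lambda^{L-k}=\delta$.

\smallskip\noindent\emph{The matrix.}
Stack $\lfloor n/(b+1)\rfloor$ independent blocks, and let the leftover rows form a last block of zeros. Add $gKj$ to every entry in column $j$ of the $g$-th block, where $K=4(2b+1)\Lambda^{L+1}$. This does not affect the Monge inequalities or the order of a column within a block. It adds $K$ to the slack of every adjacent inequality between two blocks, and $K$ is at least four times the absolute value of any original entry. So the matrix is Monge, also after a perturbation. Its entries have $O(\log n)$ bits because $\Lambda^L\le D^L\le m$. We ask the queries block by block, in increasing order of $k$.

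\smallskip\noindent\emph{Counting probes.}
Fix a block and its query $k$. Call a probe \emph{relevant} if it lies in this block, lies in a column of $X_k$, and is made before this query is answered. Let $R$ be the number of relevant probes. By the sensitivity argument for the $(k,y)$-perturbation, each row $y\in[1,b]$ receives a relevant probe with probability at least $1/3$. Hence $\mathbb E[\min(R,b)]\ge b/3$.

Now fix the random bits of the algorithm, all other blocks, and the intervals $X_0,\dots,X_k$ of this block. This determines all queries up to the present one, and the results of all probes outside the columns $X_k$ of this block. The interval $X_{k+1}$ is still uniform among $D$ choices. The result of a relevant probe that misses $X_{k+1}$ depends only on whether it is to the left or to the right of $X_{k+1}$. So, up to and including the first one that hits $X_{k+1}$, the first $b$ relevant probes follow a fixed binary decision tree with fewer than $2^b$ nodes. The column probed at a node lies in $X_{k+1}$ for just one of the $D$ choices. Therefore one of the first $b$ relevant probes hits $X_{k+1}$ with probability at most $2^b/D=1/16$.

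It follows that the expected number of relevant probes in the columns $X_k\setminus X_{k+1}$ is at least $b/3-b/16>b/4$. For different queries these probes lie in disjoint parts of the matrix. Summing over the first $q$ queries proves the lemma.
\qed\end{proof}

A data structure with construction time $P$ and query time $t$, worst-case or amortized, makes at most $P+qt$ probes on $q$ queries. The next theorem therefore matches Theorem~\ref{thm:main} and Corollary~\ref{cor:rect}.

\begin{theorem}\label{thm:lower}
Let $m\le n$ and $1\le t\le n/6$. Suppose that a correct algorithm makes at most $P+qt$ probes in expectation on every $n\times m$ Monge matrix and every sequence of $q$ subcolumn queries, for all $q$. Then $P=\Omega(n+n\log m/t)$.
\end{theorem}
\begin{proof}
A matrix with constant rows is Monge. Let the first row consist of ones and all other rows of zeros, and query an entire column. Replacing any row of zeros by a row of twos changes the answer. The sensitivity argument gives $P+t\ge(n-1)/3$, so $P=\Omega(n)$. This proves the theorem if $8t>\log m-4$. Otherwise, Lemma~\ref{lem:lower} with $b=8t$ and $q=Q$ gives $P+Qt\ge2Qt$. Hence $P\ge Qt=\Omega(n\log m/t)$.
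\qed\end{proof}

The same lemma shows that nothing is gained by building the structure lazily as the queries arrive.

\begin{corollary}\label{cor:online}
For $1\le q\le n\log n/(\log\log n)^2$, the optimal total time for answering $q$ online submatrix maximum queries on an $n\times n$ Monge matrix is $\Theta(n+\sqrt{nq\log n})$.
\end{corollary}
\begin{proof}
For the upper bound, use Theorem~\ref{thm:main} with $t=\lceil\sqrt{n\log n/q}\,\rceil$. For the lower bound, we saw that even one query needs $\Omega(n)$ probes. Let $b=\lfloor\sqrt{n\log n/(40q)}\rfloor$, which is positive for large $n$. If $b>\log n-4$, then $\sqrt{nq\log n}=O(n)$ and we are done. Otherwise Lemma~\ref{lem:lower} applies with $m=n$ and $q\le Q$, and gives $qb/4=\Omega(\sqrt{nq\log n})$ probes.
\qed\end{proof}

\section{Data structure for partial Monge matrices}
\label{sec:partial}

In this section we extend Theorem~\ref{thm:main} to partial matrices. A query now asks for the largest defined entry of a submatrix, if there is one. Let $[s_i,e_i]$ be the interval of defined entries in row $i$. As in~\cite{GMW14}, we assume that these intervals are nonempty and that those of consecutive rows overlap. Then $s_i$ is first non-increasing and afterwards non-decreasing, and $e_i$ behaves in the opposite way. This is also the shape used in~\cite{GMW}. Given one defined entry, all the intervals can be found in $O(n)$ time by walking along the boundary. A partial matrix is doubly monotone if~\eqref{eq:rows} and~\eqref{eq:cols} hold whenever the four entries are defined. All matrices in this section have this property.

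A \emph{staircase} is a partial matrix with no empty row or column in which $s_i=1$ for all $i$ and the $e_i$ are monotone, or the rotation of such a matrix through $180^\circ$. Rotation preserves double monotonicity, so it suffices to treat the former kind. We call it \emph{widening} if the $e_i$ are non-decreasing, and \emph{narrowing} if they are non-increasing. The following is a version of the filling lemma of~\cite{GMW} that needs no arithmetic.

\begin{lemma}\label{lem:fill}
A staircase can be implicitly completed to a full doubly monotone matrix whose entries can be compared in $O(1)$ time. If the staircase is widening, the new entries are smaller than all the original ones.
\end{lemma}
\begin{proof}
Let $i<i'$ and $j<j'$. In a widening staircase, make the blanks smaller than all defined entries, and order them lexicographically by row and negated column. If $M[i,j']$ is defined, so are all four entries. If it is blank, then the conclusion of~\eqref{eq:rows} holds and the premise of~\eqref{eq:cols} fails.

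In a narrowing staircase, make the blanks larger than all defined entries, and order them lexicographically by row and column. If $M[i',j']$ is defined, so are all four entries. If it is blank, then it is the largest of the four and both conclusions hold.
\qed\end{proof}

Widening staircases therefore reduce to full matrices. For narrowing staircases, the lemma helps only with queries that contain no blanks.

\subsection{The maximum of a triangular matrix}

A \emph{triangle} of size $m$ is an $m\times m$ narrowing staircase with $e_i=m+1-i$. We number its columns from right to left, so that its entry $T[i,k]$ is defined exactly when $i\le k$. Condition~\eqref{eq:rows} now says:
\begin{equation}\label{eq:triangle}
\text{if $i<i'$ and row $i'$ beats row $i$ in column $k$, then it does so in all columns of $[i',k]$.}
\end{equation}

\begin{lemma}\label{lem:triangle}
The largest entry of a triangle of size $m$ can be found in $O(m)$ deterministic time.
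\end{lemma}
\begin{proof}
Let $r(k)$ be the row of the largest defined entry in column $k$. We first cover all positions $(r(k),k)$ by products $Z\times W$. In each product, $W$ is an interval of at most $2^{|Z|}$ columns starting at some $\tau$, and $Z\subseteq[1,\tau]$. The sizes $|Z|$ will sum to at most $4m$.

\smallskip\noindent\emph{The sweep.}
We perform steps $\tau=1,\dots,m$. Before step $\tau$, the columns $[\tau,m]$ are partitioned into intervals called \emph{zones}. They are kept on a stack, with the zone containing $\tau$ on top. Every zone has a sorted list of rows. If the list is nonempty, its \emph{champion} is its best row in the last column of the zone. Initially there is one zone, with an empty list. Step $\tau$ has two parts.
\begin{enumerate}
\item Pop the top zone as long as its list is empty or row $\tau$ beats its champion in its last column. If a zone remains, append $\tau$ to the list of the top one; its champion does not change. If any zones were popped, push their union as a new zone with the list $\{\tau\}$.
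\item Let the top zone be $[\tau,y]$, let $Z$ be its list, and let $W=[\tau,\min(y,\tau+2^{|Z|}-1)]$. This zone \emph{emits} $Z\times W$. Remove $W$ from the zone, and drop the zone if nothing is left of it. If $W\setminus\{\tau\}$ is nonempty, push it as a new zone with an empty list.
\end{enumerate}
After step $\tau$, every column $k$ with $r(k)\le\tau$ satisfies the following invariant: either $(r(k),k)$ lies in an emitted product, or $k$ lies in a zone whose list contains $r(k)$. Indeed, by~\eqref{eq:triangle}, row $\tau$ beats all listed rows of a popped zone throughout that zone, so they are not needed there. Also, row $\tau$ loses to the champion of the first surviving zone in its last column, and hence in all later columns, so it is not needed in deeper zones. The second part of the step clearly preserves the invariant. After step $m$ no zones remain, so all positions $(r(k),k)$ are covered.

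Each row joins at most two lists. Therefore the last emissions of all zones contribute at most $2m$ to $\sum|Z|$. Consider an emission at step $\tau$ with $|Z|=c$ that is not the last one of its zone. Then $|W|=2^c$, and the zone stays on the stack, starting at column $\tau+2^c$, until step $\tau+2^c$. Every interval emitted in between lies inside $W\setminus\{\tau\}$ and is thus shorter than $2^c$. So the intervals of such emissions with the same $c$ are disjoint, and these emissions contribute at most $\sum_{c\ge1}c\cdot m/2^c=2m$. This proves $\sum|Z|\le4m$. There are $O(m)$ pushes and pops, so the sweep takes $O(m)$ time.

\smallskip\noindent\emph{Marking.}
Take a complete binary tree with $O(m)$ leaves, the first $m$ of which are $1,\dots,m$. Assign the position $(i,k)$, for $i\le k$, to the lowest common ancestor of $i$ and $k$. The positions assigned to a node form a fully defined rectangle: a diagonal entry for a leaf, and the product of the two children for an inner node.

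Consider a product $Z\times W$ emitted at step $\tau$, with $|Z|=c$. The right siblings of the ancestors of leaf $\tau$ (including $\tau$ itself) partition the leaves after $\tau$ into intervals whose lengths are increasing powers of two. The first $c$ of them have total length at least $2^c-1$. Together with $\{\tau\}$, they therefore cut $W$ into at most $c+1$ segments. For a row $i\le\tau$ and a segment $Y$, all positions in $\{i\}\times Y$ are assigned to the same node. Run SMAWK on $Z$ and the end columns of the segments. For each segment $Y$, take every row $i\in Z$ that lies between the best rows at the two ends of $Y$, inclusive, and \emph{mark} $i$ at the node to which $\{i\}\times Y$ is assigned. The best row of $Z$ is monotone in the column, so this creates $O(c)$ marks. Each segment and each lowest common ancestor is found in $O(1)$ time using tables of size $O(m)$.

In $O(m)$ time we have created $O(m)$ marks, and the row of every column maximum is marked at the node to which that entry is assigned. Now run the mirror image of the whole procedure on the same tree. It sweeps from $m$ down to $1$, exchanges the roles of rows and columns, and uses~\eqref{eq:cols} and left siblings. It marks the column of every row maximum at the node of that entry.

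The largest entry of $T$ is both a column maximum and a row maximum, so both its row and its column are marked at its node. Radix sort the marks, and at each node run SMAWK on the marked rows and the marked columns. This takes $O(m)$ time in total, and the largest entry found is the answer.
\qed\end{proof}

\subsection{The data structure}

We first treat a single staircase, and then an arbitrary partial matrix.

\begin{lemma}\label{lem:staircase}
Consider a staircase with at most $m$ rows and at most $m$ columns, and let $t\ge\log\log m$. In $O(m+m\log m/t)$ time we can find its largest entry and build a structure of size $O(m)$ that answers submatrix maximum queries in $O(t)$ time.
\end{lemma}
\begin{proof}
If the staircase is widening, complete it by Lemma~\ref{lem:fill}, make it square by duplication, and apply SMAWK and Theorem~\ref{thm:main}.

Suppose that it is narrowing. Walk from its top right corner to its bottom left corner, moving down when the entry below is defined and left otherwise. Let $(\rho_1,\gamma_1),\dots,(\rho_\ell,\gamma_\ell)$ be the positions visited, so $\ell<2m$, and set $T[i,k]=M[\rho_i,\gamma_k]$ for $i\le k$. These entries are defined because $\gamma_k\le\gamma_i$. The triangle $T$ arises from the staircase by duplicating rows and columns and erasing some entries, so it is doubly monotone. The walk visits the last defined entry of every row, so every defined entry of the staircase has a copy in $T$. Since $\rho$ and $\gamma$ are monotone, a query on the staircase translates into a query on $T$ by table lookup. Lemma~\ref{lem:triangle} gives the largest entry.

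Apply Theorem~\ref{thm:main} to the completion of $T$. This handles fully defined rectangles in $O(t)$ time. Let $\Delta(a,b)$ be the maximum of $T[i,k]$ over $a\le i\le k\le b$. For a query $[i_0,i_1]\times[k_0,k_1]$, let $a=\max(i_0,k_0)$ and $b=\min(i_1,k_1)$. If $a>b$, the query is fully defined or fully blank. Otherwise its answer is the largest of $\Delta(a,b)$ and the maxima of $[i_0,a)\times[k_0,k_1]$ and $[i_0,i_1]\times(b,k_1]$. These two rectangles are empty or fully defined. It remains to compute $\Delta(a,b)$.

For $a\le c<b$ we have
\begin{equation}\label{eq:join}
\Delta(a,b)=\max\Bigl\{\Delta(a,c),\ \Delta(c+1,b),\ \max_{a\le i\le c<k\le b}T[i,k]\Bigr\}.
\end{equation}
So the values of two adjacent intervals can be joined in $O(t)$ time. It suffices to split $[a,b]$ into $O(1)$ intervals whose values are available. Partition $[1,\ell]$ into \emph{blocks} of $t$ indices, \emph{superblocks} of $t$ blocks, and \emph{groups} of $\lceil\log 2m\rceil$ superblocks. The last one of each kind may be shorter.
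\begin{itemize}
\item For an interval inside a block, we use Lemma~\ref{lem:triangle} at query time. This takes $O(t)$ time.
\item We precompute the value of every run of blocks inside a superblock. Single blocks are handled by Lemma~\ref{lem:triangle}. Lemma~\ref{lem:grid}, applied to the completion of $T$, gives the maximum of the product of any two blocks of the superblock. The value of a longer run is the largest of three entries: the value of the run without its first block, the value of the run without its last block, and the maximum of the product of these two blocks. A superblock with $x\le t^2$ indices takes $O(x+\lceil x/t\rceil^2)=O(x)$ time and space.
\item If there is more than one superblock, take a balanced binary tree over the superblocks of each group, and another one over the groups. We precompute the value of every prefix and every suffix of the leaves of every node. There are $O((m/t^2)\log\log m)$ such intervals. Each is a superblock or the union of two shorter such intervals, so by~\eqref{eq:join} the total time is $O((m/t)\log\log m)=O(m)$. As in Lemma~\ref{lem:lift}, any run of superblocks splits into $O(1)$ of these intervals.
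\end{itemize}
Every interval $[a,b]$ consists of at most two intervals inside blocks, at most two runs of blocks inside superblocks, and at most one run of superblocks. Hence $\Delta(a,b)$ is found in $O(t)$ time.
\qed\end{proof}

We finish as in~\cite{GMW}, using the decomposition of a partial matrix into staircases, which goes back to Aggarwal and Klawe~\cite{AK}.

\begin{theorem}\label{thm:partial}
Let $M$ be an $n\times n$ partial Monge matrix and let $t\ge\log\log n$. In $O(n+n\log n/t)$ deterministic time we can build a structure of size $O(n)$ that answers submatrix maximum queries on $M$ in $O(t)$ time.
\end{theorem}
\begin{proof}
Split the rows into at most three ranges, in each of which both $s_i$ and $e_i$ are monotone. We build and query a separate structure for each range. Below, empty rows and columns of a part are always discarded.

If $s_i$ and $e_i$ move in opposite directions, the intervals $[s_i,e_i]$ are nested and share a column $p$. The columns before $p$ form one staircase and the remaining columns form another. We apply Lemma~\ref{lem:staircase} to both.

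Otherwise, suppose that both sequences are non-increasing; the decomposition in the other case is the mirror image. Partition the range greedily into intervals $R_1,\dots,R_G$ as follows. Let $p_g$ be the first defined column of the first row not yet used, and let $R_g$ consist of all unused rows $i$ with $e_i\ge p_g$. All rows of $R_g$ are defined in column $p_g$. So cutting just before this column gives a left staircase, possibly empty, and a right staircase. Put $p_0=n+1$ and $p_{G+1}=1$. Then the left staircase lies in the box $R_g\times[p_{g+1},p_g)$, and the right one lies in the box $R_g\times[p_g,p_{g-1})$. The staircases therefore have $O(n)$ rows and columns in total, and applying Lemma~\ref{lem:staircase} to all of them stays within the stated bounds.

Store the maxima of the left staircases in an array, with $-\infty$ for an empty one. Preprocess the array in linear time for constant-time range maximum queries~\cite{YA}. The nonempty left boxes have disjoint rows and disjoint columns, and they are ordered monotonically in both directions. So the boxes that meet a query are consecutive, and all but the first and the last of them lie inside it. We identify these two boxes with tables that map rows and columns to boxes, query their staircases, and use the array for the boxes between them. The right staircases are handled in the same way. The total query time is $O(t)$.
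\qed\end{proof}

A full matrix is also a partial matrix, so by Theorem~\ref{thm:lower} this construction time is optimal as well.

\end{document}
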